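\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\la}{\lambda}

\title[Hook lengths and antisymmetric polynomials]{Difference operators, hook lengths\\ and antisymmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Xiong proved that the power sums of the squared hook lengths of a partition, divided by the hook product, are annihilated by an explicit power of a difference operator $D$. They deduced a skew version of Stanley's theorem on Plancherel averages. We give a short elementary proof of both results, with the same degree bound. Written in the shifted parts of a partition, $D$ visibly lowers the degree of antisymmetric polynomials, so that some power of $D$ suffices. The right power is then found from the fact that the hook lengths of a typical partition of $n$ are $O(\sqrt n)$.
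\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to give a short proof of the two main theorems of Han and Xiong \cite{HX} on the difference operator for partitions. They are restated below as Theorems \ref{th:main1} and \ref{th:main2}.

We begin with the notation, for which \cite{Mac,EC2} are general references. A \emph{partition} $\la=(\la_1,\la_2,\ldots)$ has \emph{size} $|\la|$ and $\ell(\la)$ nonzero parts, and we put $\la_i=0$ for $i>\ell(\la)$. Its \emph{Young diagram} consists of the boxes $(i,j)$ with $1\le j\le\la_i$, and $\la'_j$ is the length of the $j$-th column. The box $\square=(i,j)$ has \emph{hook length} $h_\square=\la_i-j+\la'_j-i+1$, and $H_\la$ is the product of all hook lengths of $\la$. The numbers of standard Young tableaux of shapes $\la$ and $\la/\mu$ are written $f_\la$ and $f_{\la/\mu}$. The only results on tableaux that we use without proof are the classical identities (see \cite{FRT,EC2})
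\begin{equation}\label{eq:classical}
f_\la=\frac{|\la|!}{H_\la}\qquad\text{and}\qquad \sum_{|\la|=n}f_\la^2=n!.
\end{equation}
Thus $f_\la^2/n!$ is a probability measure on the partitions of $n$, the \emph{Plancherel measure}. For a partition $\nu$, possibly empty, we abbreviate
$$
g_\nu(\la):=p_\nu(h_\square^2:\square\in\la)=\prod_{i=1}^{\ell(\nu)}\ \sum_{\square\in\la}h_\square^{2\nu_i}.
$$

Starting from the Nekrasov--Okounkov formula \cite{NO}, Han \cite{Han} conjectured that the Plancherel average of $g_{(k)}$ depends polynomially on $n$. Stanley proved more.

\begin{thm}[Stanley \cite{Stanley}]\label{th:stanley}
For every symmetric function $F$, the average
$$
\frac1{n!}\sum_{|\la|=n}f_\la^2\,F(h_\square^2:\square\in\la)
$$
is a polynomial in $n$.
\end{thm}

Han and Xiong traced this polynomiality to an identity that holds at each single partition. It is expressed in the following terms.

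\begin{defi}[\cite{HX}]
For a function $u$ of partitions, put
$$
Du(\la)=\sum_{\la^+}u(\la^+)-u(\la),
$$
the sum being over the partitions $\la^+$ that arise from $\la$ by adding one box. A function $g$ is a \emph{$D$-polynomial} if $D^{r+1}(g/H)$ vanishes identically for some $r\ge0$, where $g/H$ is the function $\la\mapsto g(\la)/H_\la$. The least such $r$ is the \emph{degree} of $g$.
\end{defi}

Here are the two theorems that we prove. The second contains Theorem \ref{th:stanley} as the case $\mu=\emptyset$.

\begin{thm}[{\cite[Theorem 1.3]{HX}}]\label{th:main1}
For every partition $\nu$, the function $g_\nu$ is a $D$-polynomial of degree at most $|\nu|+\ell(\nu)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{HX}}]\label{th:main2}
Let $\mu$ and $\nu$ be partitions, and put $d_i=D^i(g_\nu/H)(\mu)$. For all integers $k,n\ge0$,
\begin{equation}\label{eq:main2}
\sum_{|\la/\mu|=n}f_{\la/\mu}\,D^k(g_\nu/H)(\la)=\sum_{0\le i\le|\nu|+\ell(\nu)-k}d_{i+k}\binom ni.
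\end{equation}
Moreover, for every symmetric function $F$,
\begin{equation}\label{eq:skewaverage}
\frac1{(n+|\mu|)!}\sum_{|\la/\mu|=n}f_\la f_{\la/\mu}\,F(h_\square^2:\square\in\la)
\end{equation}
is a polynomial in $n$, of degree at most $|\nu|+\ell(\nu)$ when $F=p_\nu$.
\end{thm}

The proof in \cite{HX} follows Olshanski \cite{Ols} in working with power sums of the contents of the corners of $\la$. It evaluates the ratios $H_\la/H_{\la^+}$ and finds their moments by partial fractions. A Leibniz rule then shows that $D$ lowers a suitable weight by two. Finally, the hook sums are rewritten in the corner power sums by Euler--Maclaurin summation. The later papers \cite{DHX,HX2} avoid this last calculation by following the change of the hook sums when a box is added, but they keep the corners, the moments and the induction on weights. Weights of corner power sums also underlie the recent analogue for the Gelfand measure \cite{HX3}.

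None of these steps is needed here. Our proof consists of two observations.
\begin{enumerate}
\item In the coordinates $x_i=\la_i+N-i$, the function $g_\nu/H$ is an antisymmetric polynomial divided by $x_1!\cdots x_N!$. The operator $D$ acts on the numerator by the formula \eqref{eq:partial}, which lowers its degree. Hence \emph{some} power of $D$ annihilates $g_\nu/H$.
\item The values $D^i(g_\nu/H)(\mu)$ are then the coefficients of a polynomial in $n$. As $f_{\la/\mu}\le f_\la$, this polynomial is bounded by an ordinary Plancherel average, which is $O(n^{|\nu|+\ell(\nu)})$. So its higher coefficients vanish.
\end{enumerate}

Both observations have antecedents. The passage from even powers of hook lengths to symmetric functions of the $x_i$ was used by Stanley \cite[Section 4]{Stanley}; see also Chen, M\"oller and Zagier \cite[Part III]{CMZ}. Olshanski \cite[Section 6]{Ols} showed, by means of corners, that $g\mapsto H\cdot D(g/H)$ lowers the degree of shifted symmetric functions. The same fact can be drawn from the theory of shifted Schur functions \cite{OO}, on which \cite[Section 3]{Ols} rests. The idea of bounding the degree of a Plancherel average by its growth appears in Panova \cite[Lemma 2]{Panova}, who credits it to Stanley. She treats $\mu=\emptyset$, using Theorem \ref{th:stanley} and Hammersley's theorem on increasing subsequences. Our contribution is the formula \eqref{eq:partial}, which makes the lowering property a direct verification, and the use of a growth bound to obtain an identity at every partition. We do not recover the expansions in corner power sums of \cite{HX}, on which some of the applications there depend.

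As an application, one more inequality shows that the degree bound is always attained. For $\mu=\emptyset$ and $\nu=(k)$ this is in \cite{Panova}.

\begin{cor}\label{th:exact}
For all partitions $\mu$ and $\nu$ we have $D^{|\nu|+\ell(\nu)}(g_\nu/H)(\mu)>0$. Hence $g_\nu$, and the polynomial \eqref{eq:skewaverage} with $F=p_\nu$, have degree exactly $|\nu|+\ell(\nu)$.
\end{cor}

The paper is organized as follows. Section \ref{sec:shifted} describes $D$ in the coordinates $x_i$. Section \ref{sec:sums} relates $D$ to sums over skew shapes and gives the growth bound. Theorems \ref{th:main1} and \ref{th:main2} are proved in Section \ref{sec:hooks}, and Corollary \ref{th:exact} in Section \ref{sec:exact}.

\section{The difference operator and shifted parts}\label{sec:shifted}

In this section we give a criterion, Theorem \ref{th:criterion}, for a function to be annihilated by a power of $D$.

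Let $N$ be a positive integer. The \emph{shifted parts} of a partition $\la$ with $\ell(\la)\le N$ are the integers
$$
x_i=\la_i+N-i\qquad(1\le i\le N),
$$
so that $x_1>\cdots>x_N\ge0$. We write $x=(x_1,\ldots,x_N)$ and $x!=x_1!\cdots x_N!$, and we use the same letters for the variables of a polynomial. Every antisymmetric polynomial is divisible by
$$
V(x)=\prod_{1\le i<j\le N}(x_i-x_j),
$$
and therefore is zero if its degree is less than $\binom N2$.

\begin{thm}\label{th:criterion}
Let $u$ be a function of partitions and $m\ge0$ an integer. Suppose that for every $N$ there is an antisymmetric polynomial $P$ in $N$ variables, of degree at most $\binom N2+m$, such that
\begin{equation}\label{eq:form}
u(\la)=\frac{P(x)}{x!}\qquad\text{whenever }\ell(\la)\le N.
\end{equation}
Then $D^{m+1}u=0$.
\end{thm}

Let $e_1,\ldots,e_N$ be the unit vectors, so that $x-x_ie_i$ is $x$ with its $i$-th coordinate replaced by $0$. For a polynomial $P$ define
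\begin{equation}\label{eq:partial}
\partial P(x):=\sum_{i=1}^N\frac{P(x+e_i)-P(x-x_ie_i)}{x_i+1}.
\end{equation}
The $i$-th numerator vanishes at $x_i=-1$, so $\partial P$ is a polynomial of degree at most $\deg P-1$. Since \eqref{eq:partial} treats all variables alike, $\partial$ commutes with their permutations. In particular, $\partial P$ is antisymmetric if $P$ is.

\begin{lem}\label{th:lowering}
Fix $N$, and let \eqref{eq:form} hold with $P$ antisymmetric. Then, for $0\le k\le N$,
$$
D^ku(\la)=\frac{\partial^kP(x)}{x!}\qquad\text{whenever }\ell(\la)\le N-k.
$$
\end{lem}

\begin{proof}
The case $k=0$ is \eqref{eq:form}. Assume the statement for some $k<N$, put $Q=\partial^kP$, and let $\ell(\la)\le N-k-1$. Then $x_N=0$, and the induction hypothesis applies to $\la$ and to every $\la^+$.

Adding a box to row $i$ changes $x$ into $x+e_i$. If the result is not a partition, then $x_i+1=x_{i-1}$, and $Q(x+e_i)=0$ by antisymmetry. Hence
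$$
x!\sum_{\la^+}D^ku(\la^+)=\sum_{i=1}^N\frac{Q(x+e_i)}{x_i+1}.
$$
On the other hand,
$$
x!\,D^ku(\la)=Q(x)=\sum_{i=1}^N\frac{Q(x-x_ie_i)}{x_i+1}.
$$
Indeed, since $x_N=0$, the term $i=N$ equals $Q(x)$, while in every other term the argument of $Q$ has two zero coordinates. Subtracting the two identities gives $x!\,D^{k+1}u(\la)=\partial Q(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
Given $\la$, take $N=\ell(\la)+m+1$. The polynomial $\partial^{m+1}P$ is antisymmetric of degree less than $\binom N2$, so it is zero. By Lemma \ref{th:lowering}, $D^{m+1}u(\la)=0$.
\end{proof}

\begin{example}
For $N=2$ one finds $\partial(x_1-x_2)=0$ and $\partial(x_1^2-x_2^2)=x_1-x_2$. Here $1/H_\la=(x_1-x_2)/x!$ and $|\la|=x_1+x_2-1$. So Lemma \ref{th:lowering} gives $D(1/H_\la)=0$ and $D(|\la|/H_\la)=1/H_\la$ at the partitions with at most one row.
\end{example}

\section{Skew sums and Plancherel averages}\label{sec:sums}

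This section contains the two facts that fix the degree. The first is the binomial identity of \cite[Theorem 3.2]{HX}, whose proof we include.

\begin{lem}\label{th:binomial}
For every function $u$ of partitions and every partition $\mu$,
$$
\sum_{|\la/\mu|=n}f_{\la/\mu}\,u(\la)=\sum_{i=0}^n\binom niD^iu(\mu).
$$
\end{lem}

\begin{proof}
We have $(1+D)u(\mu)=\sum_{\mu^+}u(\mu^+)$, and $f_{\la/\mu}$ counts the ways of reaching $\la$ from $\mu$ by adding one box at a time. So both sides equal $(1+D)^nu(\mu)$.
\end{proof}

The second comes from the classical first estimate for the longest row of a random partition.

\begin{lem}\label{th:growth}
For fixed $\nu$ and $n\to\infty$,
$$
\frac1{n!}\sum_{|\la|=n}f_\la^2\,g_\nu(\la)=O\bigl(n^{|\nu|+\ell(\nu)}\bigr).
$$
\end{lem}

\begin{proof}
Let $|\la|=n$ and $\la_1=a$, and let $\bar\la$ be $\la$ without its first row. A standard tableau of shape $\la$ is determined by the set of entries in its first row and the relative order of the other entries, so $f_\la\le\binom na f_{\bar\la}$. By \eqref{eq:classical} and $a!\ge(a/e)^a$,
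$$
\frac1{n!}\sum_{|\la|=n,\ \la_1=a}f_\la^2\le\binom na^2\frac{(n-a)!}{n!}\le\frac{n^a}{a!^2}\le\Bigl(\frac{e^2n}{a^2}\Bigr)^a.
$$
This is at most $2^{-a}$ when $a>4\sqrt n$. By transposition, the same bound holds for the first column. Thus the partitions with a row or column longer than $4\sqrt n$ have total Plancherel measure at most $4\cdot2^{-4\sqrt n}$. Their hook lengths are at most $n$, and the hook lengths of all other partitions of $n$ are at most $8\sqrt n$. Since each of the $\ell(\nu)$ factors of $g_\nu(\la)$ has $n$ terms, the average is at most
\[
n^{\ell(\nu)}\Bigl((64n)^{|\nu|}+4\cdot 2^{-4\sqrt n}\,n^{2|\nu|}\Bigr)=O\bigl(n^{|\nu|+\ell(\nu)}\bigr).\qedhere
\]
\end{proof}

\section{Hook lengths and antisymmetric polynomials}\label{sec:hooks}

We now prove Theorems \ref{th:main1} and \ref{th:main2}. Hook lengths enter through a textbook lemma (see \cite[I.1, Example 1]{Mac} or \cite[Lemma 7.21.1]{EC2}), which we prove for completeness.

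\begin{lem}\label{th:row}
Let $\ell(\la)\le N$ and $1\le i\le N$. The hook lengths in row $i$, together with the differences $x_i-x_j$ for $i<j\le N$, are the numbers $1,2,\ldots,x_i$, each taken once.
\end{lem}

\begin{proof}
Each of the two lists consists of distinct integers between $1$ and $x_i$, and together they have $\la_i+N-i=x_i$ members. It remains to see that they are disjoint. We have
$$
h_{(i,t)}-(x_i-x_j)=(\la_j-t)+(\la'_t-j)+1.
$$
The two brackets are both nonnegative if $(j,t)\in\la$, and both at most $-1$ otherwise. So the right-hand side is never zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main1}]
Put $u=g_\nu/H$ and $m=2|\nu|+\ell(\nu)$. For $\ell(\la)\le N$, Lemma \ref{th:row} gives
$$
\frac1{H_\la}=\frac{V(x)}{x!}\qquad\text{and}\qquad
\sum_{\square\in\la}h_\square^{2k}=\sum_{i=1}^N\sum_{a=1}^{x_i}a^{2k}-\sum_{1\le i<j\le N}(x_i-x_j)^{2k}.
$$
The last expression is a polynomial in $x$ of degree at most $2k+1$, and it is symmetric because the exponent $2k$ is even. Hence $u(\la)=G(x)V(x)/x!$ with $G$ symmetric of degree at most $m$. By Theorem \ref{th:criterion}, $D^{m+1}u=0$.

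Now fix a partition $\mu$. By Lemma \ref{th:binomial},
\begin{equation}\label{eq:A}
A(n):=\sum_{|\la/\mu|=n}f_{\la/\mu}\frac{g_\nu(\la)}{H_\la}=\sum_{i=0}^m\binom niD^iu(\mu)
\end{equation}
is a polynomial in $n$. Filling $\mu$ with a fixed standard tableau shows that $f_{\la/\mu}\le f_\la$. So \eqref{eq:classical} and Lemma \ref{th:growth} give
$$
0\le A(n)\le\frac1{(n+|\mu|)!}\sum_{|\la|=n+|\mu|}f_\la^2\,g_\nu(\la)=O\bigl(n^{|\nu|+\ell(\nu)}\bigr).
$$
Therefore $A$ has degree at most $|\nu|+\ell(\nu)$. Since $\binom ni$ has degree exactly $i$, it follows that $D^iu(\mu)=0$ for every $i>|\nu|+\ell(\nu)$. As $\mu$ was arbitrary, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}]
Apply Lemma \ref{th:binomial} to $D^k(g_\nu/H)$. The terms with $i+k>|\nu|+\ell(\nu)$ vanish by Theorem \ref{th:main1}, which gives \eqref{eq:main2}. By \eqref{eq:classical}, the sum \eqref{eq:skewaverage} for $F=p_\nu$ is the left-hand side of \eqref{eq:main2} for $k=0$. Every symmetric function is a finite linear combination of the $p_\nu$, so the general case follows.
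\end{proof}

\section{The exact degree}\label{sec:exact}

In this last section we bound the polynomial \eqref{eq:A} from below.

\begin{proof}[Proof of Corollary \ref{th:exact}]
Put $d=|\nu|+\ell(\nu)$, and let $|\la|=s\ge1$. By \eqref{eq:classical} we have $f_\la^2\le s!$, hence $H_\la^2\ge s!\ge(s/e)^s$. The inequality of arithmetic and geometric means gives
$$
\sum_{\square\in\la}h_\square^{2k}\ge s\,H_\la^{2k/s}\ge e^{-k}s^{k+1},
$$
and so $g_\nu(\la)\ge e^{-|\nu|}s^d$. The case $\nu=\emptyset$, $k=0$ of \eqref{eq:main2} reads $\sum_{|\la/\mu|=n}f_{\la/\mu}/H_\la=1/H_\mu$. Consequently $A(n)\ge e^{-|\nu|}n^d/H_\mu$ for $n\ge1$. Since $A$ has degree at most $d$, its coefficient of $\binom nd$, which is $D^d(g_\nu/H)(\mu)$, is positive.
\end{proof}

\end{document}
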